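# Liouville results for $(p,q)$-Laplacian equations with gradient source terms: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the gradient estimates and Liouville theorems of Bhakta, Biswas and Filippucci for $-\Delta_pu-\Delta_qu=|\nabla u|^m$ and $-\Delta_pu-\Delta_qu=u^s|\nabla u|^m$, where $p>q>1$. The maximum principle is applied to the flux $|\nabla u|^{p-1}+|\nabla u|^{q-1}$. The equation expresses the mean curvature of the level sets through this flux, and the estimates follow from the Riccati inequality for the mean curvature. The same argument covers the source $u^s+M|\nabla u|^m$ and allows more exponents. We also shorten their proof of the Liouville theorem for bounded solutions.

## 1. Introduction

We consider the equation
$$-\Delta_pu-\Delta_qu=f(u,\nabla u)\quad\text{in }\Omega,\qquad p>q>1,\tag{1.1}$$
where $\Omega\subset\mathbb R^N$ is a domain and $N\ge2$. The model sources are $|\nabla u|^m$, $u^s|\nabla u|^m$ and $u^s+M|\nabla u|^m$.

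For the first source, the Liouville property is due to Lions [13] for the Laplacian and to Bidaut-Véron, García-Huidobro and Véron [2] for the $p$-Laplacian. For these homogeneous operators, Bernstein's method was applied to the product in [3, 5] and to the sum in [7]; see also [8]. The sharp range for the product was found recently by Wu, Yan and Zhu [17], and Lu [14] proved the corresponding local estimates on manifolds.

Bhakta, Biswas and Filippucci [1] treated $p>q$. They substitute $u=v^b$, expand Bochner's formula for $|\nabla v|^2$, analyse a discriminant with variable coefficients, and apply a Keller–Osserman lemma to truncations of $|\nabla v|^2$. Wang and Zhang [16] later treated the Hamilton–Jacobi case on manifolds by Moser iteration. For $f=u^s$ and $q<N$, Zhou and Zhu [18] used integral identities to prove nonexistence when $p-1<s<\frac{Nq}{N-q}-1$. In that particular case their Liouville theorem is stronger than the one below.

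As in [1], solutions are understood as follows.

**Definition.** A *solution* of (1.1) is a function $u\in C^1(\Omega)$ that satisfies the equation weakly.

We write $d(x)=\operatorname{dist}(x,\partial\Omega)$, with $d=\infty$ if $\Omega=\mathbb R^N$. Our main purpose is to prove the next two theorems, which contain Theorems 1 and 2 of [1].

**Theorem 1.** *Let $m>p-1$ and let $u$ solve (1.1) with $f=|\nabla u|^m$.*

*(i) There is $C=C(N,m,p,q)$ such that*
$$|\nabla u|\le C\Big(d^{-\frac1{m-p+1}}+d^{-\frac1{m-q+1}}\Big)\le 2C\Big(1+d^{-\frac1{m-p+1}}\Big)\quad\text{in }\Omega.\tag{1.2}$$

*(ii) If $\Omega=\mathbb R^N$, then $u$ is constant.*

**Theorem 2.** *Let $s>0$, $m\ge0$ and $m+s>p-1$. Assume that*
$$\mathcal Q:=m+s-q+1<\frac{q-1}{N-1}\cdot\begin{cases}4&\text{if }s\ge1,\\ (1+s)^2/s&\text{if }s<1.\end{cases}\tag{1.3}$$

*(i) There are $b>1$ and $\gamma,C>0$, depending only on $N,m,p,q,s$, such that every positive solution of (1.1) with $f=u^s|\nabla u|^m$ satisfies*
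$$|\nabla u^{1/b}|\le 1+Cd^{-2/\gamma}\quad\text{in }\Omega.\tag{1.4}$$

*(ii) If $\Omega=\mathbb R^N$, all nonnegative solutions are constant.*

**Remark 1.** We check that this contains [1, Theorem 2]. The requirement $b>\max\{0,(m-q+1)/\mathcal Q\}$ made there follows from $b>1$. Put
$$\mathcal R=(p-q)\big[p-q+\tfrac4N(p-1)\big],\qquad \Theta=\tfrac2N(q-1)-s\big[\tfrac2N(p-1)+p-q\big],$$
$$\mathcal Q_2=\tfrac{2(q-1)}N+\sqrt{\tfrac{4(q-1)^2}{N^2}-\mathcal R},\qquad \mathcal Q_3=\mathcal Q_2+\frac{\Theta^2}{s\big[s\mathcal R/\mathcal Q_2+\frac4N(p-1)\big]}.$$
That theorem assumes $m+s>p-1$ and that $\mathcal Q_2$ is real. Each of its cases (A)–(C) implies either that $\mathcal Q\le\mathcal Q_2$, or that $\Theta>0$ and $\mathcal Q<\mathcal Q_3$.

In the first alternative $\mathcal Q\le4(q-1)/N$, which gives (1.3) because $(1+s)^2/s\ge4$. In the second, $0<\Theta\le\frac2N(q-1)(1-s)$. Hence $s<1$ and
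$$\mathcal Q<\frac{q-1}N\Big(4+\frac{(1-s)^2}s\Big)=\frac{q-1}N\,\frac{(1+s)^2}s,$$
so (1.3) holds again. The further assumption $\mathcal Q>(p-q)(1+s)$ of [1] is not needed. For the Laplacian, the thresholds in (1.3) are those of [3, Theorem B].

We also recover the other two Liouville theorems of [1].

**Theorem 3** ([1, Theorem 3]). *Suppose that $|f(u,\nabla u)|\le g(u)|\nabla u|^m$, where $g$ is continuous and $m>q$. Then every bounded solution of (1.1) in $\mathbb R^N$ is constant.*

**Theorem 4.** *Let $M>0$, $m\ge0$, $s>p-1$ and $\max\{s,m\}<\frac{N+3}{N-1}(q-1)$. Then both conclusions of Theorem 2 hold for $f=u^s+M|\nabla u|^m$, with constants independent of $M$.*

**Remark 2.** The hypotheses of [1, Theorem 5] include $m\le\frac{N+2}N(q-1)$ and $p-1<s<\frac1N\big[(N+2)(q-1)+\sqrt{\Delta_{p,q}}\big]$, where
$$\Delta_{p,q}=(N+2)^2(q-1)^2-N(N+4)(p-1)^2-4N(p-q)^2\le4(q-1)^2.$$
Since $\frac{N+4}N<\frac{N+3}{N-1}$, Theorem 4 contains that result. We do not treat [1, Theorem 4], which is a growth bound with no Liouville conclusion.

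The proof of Theorems 1, 2 and 4 is a maximum principle argument in Bernstein's tradition. Its key step is to use the logarithm of the flux as the auxiliary function. The equation then takes the form (2.4), in which $p$ and $q$ do not appear explicitly. This removes the Bochner expansion, the variable discriminant, the Keller–Osserman lemma and the truncations of [1]. No integral estimate or iteration is needed either.

Several ingredients are known. Lemma 1 is the classical variation formula for the mean curvature, familiar from geometric flows [9]. Weighting the gradient by a power of $u$ comes from [3, 5, 1]. The Hessian is also split along the level sets, inside Bochner's formula, in [14, 16]. For Theorem 3 we keep the Ishii–Lions method [10] used in [1, 4], and shorten it by means of the reflection coupling of [12].

Section 2 contains the basic inequality. Sections 3–6 prove Theorems 1–4, in that order.

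## 2. Preliminary results

Set
$$a(t)=t^{p-1}+t^{q-1},\qquad \lambda(t)=\frac{ta'(t)}{a(t)}=q-1+(p-q)\frac{t^{p-q}}{1+t^{p-q}}.$$
Then $\lambda\ge q-1$ and $\lambda'\ge0$. On $\{\nabla u\ne0\}$ we write
$$t=|\nabla u|,\qquad \nu=\frac{\nabla u}t,\qquad \partial_\nu=\nu\cdot\nabla,\qquad P=I-\nu\otimes\nu,\qquad H=\operatorname{div}\nu,$$
and $a,\lambda$ are evaluated at $t$. Thus $\Delta_pu+\Delta_qu=\operatorname{div}(a\nu)$.

We use two classical facts, both only qualitatively.

* **Regularity** [11, Chapter 4, §§5–6]. A $C^1$ weak solution of $-\operatorname{div}A(\nabla u)=f(u,\nabla u)$ is smooth near $x$ if $A$ and $f$ are smooth, and $DA$ is positive definite, near the values taken at $x$. Hence the solutions in Theorem 1, and the positive solutions in Theorems 2 and 4, are smooth on $\{\nabla u\neq0\}$.
* **Strong maximum principle** [15, Theorem 1.1.1]. A nonnegative $C^1$ weak solution of $\Delta_pu+\Delta_qu\le0$ in a domain is either positive or identically zero.

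**Lemma 1.** *Where $u$ is smooth and $\nabla u\neq0$, the field $V=\partial_\nu\nu$ satisfies*
$$V=P\nabla\log t,\qquad \partial_\nu H+\frac{H^2}{N-1}\le\operatorname{div}V.$$

*Proof.* We have $D\nu=PD^2u/t$ and $\nabla t=D^2u\,\nu$, which give the first formula. Next,
$$\operatorname{div}V=\sum_{i,j}\partial_i(\nu_j\partial_j\nu_i)=\partial_\nu H+\operatorname{tr}\big((D\nu)^2\big)=\partial_\nu H+|PD^2u\,P/t|^2.$$
The symmetric matrix $PD^2u\,P/t$ has trace $H$ and rank at most $N-1$. Its squared norm is therefore at least $H^2/(N-1)$. ∎

Let $u$ solve (1.1) with $f\ge0$, and let it be smooth on $\{\nabla u\ne0\}$. Fix $k\ge0$ and $\ell>0$, and define
$$G=\frac a{u^k},\qquad Z=\log G,\qquad Y=\frac{kt}u+\frac fa.\tag{2.1}$$
If $k>0$ we assume $u>0$. If $k=0$ we read $G=a$ and $Y=f/a$, and $u$ may change sign.

Take $x_0$ with $\nabla u(x_0)\ne0$, take $0<R<d(x_0)$, and put $\eta=1-|x-x_0|^2/R^2$. The continuous function $\eta^\ell G$ attains a positive maximum over $\overline{B_R(x_0)}$ at some point $\bar x$. This point is interior, and $\nabla u(\bar x)\neq0$. Put
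$$\rho=\frac1{R\,\eta(\bar x)}.$$
Since $G(x_0)\le\eta(\bar x)^\ell G(\bar x)$, for every $\beta\le\ell$ we have
$$G(\bar x)\le C\rho^\beta\quad\Longrightarrow\quad G(x_0)\le CR^{-\beta}.\tag{2.2}$$

**Lemma 2.** *At $\bar x$, with $C=C(N,q,\ell)$,*
$$|\nabla Z|\le C\rho,\qquad \frac{Y^2}{N-1}\le\partial_\nu Y+C\rho(Y+\rho).$$

*Proof.* The function $Z+\ell\log\eta$ has a maximum at $\bar x$. Hence, at that point,
$$|\nabla Z|\le2\ell\rho,\qquad D^2Z\le-\ell D^2\log\eta\le6\ell\rho^2I.\tag{2.3}$$
Near $\bar x$, the equation divided by $a$ reads $\partial_\nu\log a+H=-f/a$, that is,
$$H=-Y-\partial_\nu Z.\tag{2.4}$$
Lemma 1 therefore gives
$$\frac{H^2}{N-1}\le\partial_\nu Y+\partial_\nu\partial_\nu Z+\operatorname{div}V.\tag{2.5}$$

Because $P\nabla u=0$, we have $\lambda V=P\nabla Z=\nabla Z-(\partial_\nu Z)\nu$. In particular $V\cdot\nabla Z=\lambda|V|^2$ and $\lambda|V|\le|\nabla Z|$. Also $V\cdot\nabla\lambda=t\lambda'|V|^2$. The product rule now gives
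$$\partial_\nu\partial_\nu Z=D^2Z\,\nu\cdot\nu+\lambda|V|^2,$$
$$\lambda\operatorname{div}V=\operatorname{tr}(PD^2Z)-H\partial_\nu Z-(\lambda+t\lambda')|V|^2.$$
By (2.3), $\lambda\ge q-1$ and $\lambda'\geq0$, the last two terms of (2.5) add up to at most $C\rho(|H|+\rho)$ at $\bar x$. Finally $|H+Y|\le2\ell\rho$ by (2.4), so we may replace $H$ by $-Y$ after enlarging $C$. ∎

## 3. The Hamilton–Jacobi case

**Proof of Theorem 1.** It suffices to consider a point $x_0$ with $\nabla u(x_0)\ne0$. For $r\in\{p,q\}$ put $\beta_r=\frac{r-1}{m-r+1}$, so that $0<\beta_q<\beta_p$. Take $k=0$ and $\ell=\beta_p$. Then $Y=t^m/a$, and at $\bar x$
$$\partial_\nu Y=\Big(\frac m\lambda-1\Big)Y\,\partial_\nu Z\le C\rho Y.$$
Lemma 2 gives $Y^2\le C\rho(Y+\rho)$, and hence $Y\le C\rho$.

Let $r=p$ if $t(\bar x)\ge1$, and $r=q$ otherwise. At $\bar x$ we then have $a\le2t^{r-1}$. Thus $t^{m-r+1}\le2Y\le C\rho$, and so $a\le C\rho^{\beta_r}$. By (2.2),
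$$|\nabla u(x_0)|^{p-1}+|\nabla u(x_0)|^{q-1}\le C\max\{R^{-\beta_p},R^{-\beta_q}\}.$$
Keep the first term on the left if $R\le1$, and the second if $R>1$. Letting $R\to d(x_0)$ gives the first inequality in (1.2). The second holds because $m-q+1>m-p+1>0$. When $d=\infty$ we obtain $\nabla u\equiv0$. ∎

## 4. Proof of Theorem 2

*Step 1: choice of $k$.* Put $c=\frac{q-1}{N-1}$. There is $\sigma>0$ such that
$$\mathcal Q+\sigma s<2c+2\sqrt{c(c+\sigma)}.\tag{4.1}$$
Indeed, if $\mathcal Q<4c$, any small $\sigma$ will do. If $s<1$, the choice $\sigma=c(s^{-2}-1)$ turns (4.1) into (1.3).

Since $(c+\sigma)X^2+cF^2\ge2\sqrt{c(c+\sigma)}\,XF$, the quadratic form below is positive on the closed first quadrant minus the origin. So there is $\kappa>0$ with
$$c(X+F)^2+\sigma X^2-(\mathcal Q+\sigma s)XF\ge\kappa(X+F)^2\qquad\text{for }X,F\ge0.\tag{4.2}$$
For $r\in\{p,q\}$ set
$$k=\frac{q-1}{1+\sigma},\qquad b=1+\frac1\sigma,\qquad j_r=\frac{r-1-k}{m+s-r+1},\qquad \beta_r=k+(1+s)j_r.$$
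Since $m+s>p-1$, we have $0<j_q<j_p$ and $0<\beta_q<\beta_p$. We apply Section 2 to a positive solution $u$, with this $k$ and $\ell=\beta_p$.

*Step 2: a bound for $Y$.* Write $Y=X+F$, where $X=kt/u$ and $F=u^st^m/a$. At $\bar x$,
$$\partial_\nu\log u=\frac Xk,\qquad \partial_\nu\log a=\lambda\,\partial_\nu\log t=X+\partial_\nu Z=X+O(\rho).$$
Using $\lambda\ge q-1$ and $m\ge0$, we find
$$\partial_\nu X\le\Big(\frac1\lambda-\frac1k\Big)X^2+C\rho X\le-\frac{\sigma}{q-1}X^2+C\rho X,$$
$$\partial_\nu F\le\Big(\frac sk+\frac m\lambda-1\Big)XF+C\rho F\le\frac{\mathcal Q+\sigma s}{q-1}XF+C\rho F.\tag{4.3}$$
Insert these bounds in Lemma 2 and multiply by $q-1$. By (4.2) we get $\kappa Y^2\le C\rho(Y+\rho)$. Hence $X+F\le C\rho$.

*Step 3: conclusion.* Choose $r\in\{p,q\}$ so that $a\le2t^{r-1}$ at $\bar x$. There $u^st^{m-r+1}\le2F$, and
$$G\le\frac{2t^{r-1}}{u^k}=2\Big(\frac tu\Big)^{k+sj_r}\big(u^st^{m-r+1}\big)^{j_r}\le C\rho^{\beta_r}.$$
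On the other hand, $(b|\nabla u^{1/b}|)^{q-1}=t^{q-1}u^{-k}\le G$. Applying (2.2) and letting $R\to d(x_0)$, we obtain
$$|\nabla u^{1/b}|\le C\big(d^{-\beta_p/(q-1)}+d^{-\beta_q/(q-1)}\big)\quad\text{in }\Omega.\tag{4.4}$$
Since $\beta_q<\beta_p$, Young's inequality gives (1.4) with $\gamma=2(q-1)/\beta_p$.

If $\Omega=\mathbb R^N$, then (4.4) shows that positive solutions are constant. Any other nonnegative solution vanishes identically, by the strong maximum principle. ∎

## 5. Bounded solutions with $m>q$ and proof of Theorem 3

Since $u$ is bounded, $|f|\le K|\nabla u|^m$ for some constant $K$. Put $\mu=m-q+1>1$. For $\xi\ne0$, let $S(\xi)$ be the symmetric matrix with eigenvalue $\sqrt{\lambda(|\xi|)}$ along $\xi$ and eigenvalue $1$ on $\xi^\perp$. Since $\lambda$ and $t\lambda'$ are bounded, $S$ is bounded and $|DS(\xi)|\le C/|\xi|$. For $\varphi\in C^2$ with $\xi=\nabla\varphi\neq0$,
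$$\Delta_p\varphi+\Delta_q\varphi=\frac{a(|\xi|)}{|\xi|}\operatorname{tr}\big(S(\xi)^2D^2\varphi\big).$$
We denote by $\bar J^{2,\pm}$ the closed second-order jets of [6].

**Lemma 3.** *If $(\xi,W)\in\bar J^{2,\pm}u(x)$ and $\xi\ne0$, then $\pm\operatorname{tr}(S(\xi)^2W)\ge-K|\xi|^{\mu+1}$.*

*Proof.* Let $\varphi\in C^2$ touch $u$ strictly from above at $x$, with $\xi=\nabla\varphi(x)=\nabla u(x)\neq0$. Suppose that $\Delta_p\varphi+\Delta_q\varphi+K|\nabla u|^m<0$ at $x$, and hence in a small ball around $x$. For small $\tau>0$, the function $w=(u-\varphi+\tau)_+$ on this ball is nonzero and has compact support. Test the equation with $w$. Writing $A(\xi)=a(|\xi|)\xi/|\xi|$, which is a monotone map, we get
$$0\le\int\big(A(\nabla u)-A(\nabla\varphi)\big)\cdot\nabla w=\int(f+\Delta_p\varphi+\Delta_q\varphi)\,w<0.$$
This contradiction shows that $\Delta_p\varphi+\Delta_q\varphi\ge-K|\xi|^m$ at $x$. Now use $a(|\xi|)\ge|\xi|^{q-1}$ and pass to limits of jets. For the other sign, apply this to $-u$. ∎

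We use the theorem on sums [6, Theorem 3.2] in the following form. Let $v_1,v_2$ be continuous, and let $v_1(x)-v_2(y)-\phi(x-y)$ have a maximum at $(\bar x,\bar y)$. Assume that $\phi$ is $C^2$ near $\bar x-\bar y$, with gradient $\zeta$ and Hessian $B$ at that point. Then for each $\tau>0$ there are $(\zeta,W_1)\in\bar J^{2,+}v_1(\bar x)$ and $(\zeta,W_2)\in\bar J^{2,-}v_2(\bar y)$ such that
$$W_1h_1\cdot h_1-W_2h_2\cdot h_2\le(B+\tau B^2)(h_1-h_2)\cdot(h_1-h_2)\quad\text{for all }h_1,h_2\in\mathbb R^N.\tag{5.1}$$

**Proof of Theorem 3.** Suppose that $u$ is not constant, and put $\theta=1-1/\mu\in(0,1)$. Fix $\delta>0$ so small that
$$\sup_{x,y}\big(u(x)-u(y)-\delta|x-y|^\theta\big)>0,\qquad K(\delta\theta)^\mu<\frac{2(q-1)}\mu.\tag{5.2}$$
Let $\psi(x)=\sqrt{1+|x|^2}$. For small $\varepsilon>0$, the function
$$u(x)-\varepsilon\psi(x)-u(y)-\delta|x-y|^\theta$$
has a positive maximum at some $(\bar x,\bar y)$. Its positivity implies that $L=|\bar x-\bar y|$ satisfies $0<\delta L^\theta\le2\|u\|_\infty$. With $\phi=\delta|\cdot|^\theta$ and $n=(\bar x-\bar y)/L$,
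$$\zeta=\delta\theta L^{-1/\mu}n,\qquad B=\frac{|\zeta|}L\Big(I-\big(1+\tfrac1\mu\big)n\otimes n\Big).$$
In particular $L$ and $1/|\zeta|$ are bounded independently of $\varepsilon$. The constants below do not depend on $\varepsilon$.

Consider the symmetric matrices
$$S_1=S\big(\zeta+\varepsilon\nabla\psi(\bar x)\big),\qquad S_2=S(\zeta)(I-2n\otimes n).$$
They satisfy $S_2^2=S(\zeta)^2$ and $S_1-S_2=2\sqrt{\lambda(|\zeta|)}\,n\otimes n+O(\varepsilon)$.

Apply the theorem on sums with $v_1=u-\varepsilon\psi$ and $v_2=u$. Note that $(\zeta+\varepsilon\nabla\psi(\bar x),W_1+\varepsilon D^2\psi(\bar x))\in\bar J^{2,+}u(\bar x)$. In (5.1) take $h_1,h_2$ to be corresponding columns of $S_1,S_2$, and sum over the columns. The left side becomes $\operatorname{tr}(S_1^2W_1)-\operatorname{tr}(S_2^2W_2)$. Bounding it below by Lemma 3 and letting $\tau\to0$, we get
$$-2K(|\zeta|+\varepsilon)^{\mu+1}-C\varepsilon\le\operatorname{tr}\big((S_1-S_2)^2B\big)\le\frac{|\zeta|}L\Big(-\frac{4(q-1)}\mu+C\varepsilon\Big).$$
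Multiply by $L/|\zeta|$ and use $L|\zeta|^\mu=(\delta\theta)^\mu$. This gives
$$\frac{4(q-1)}\mu\le2K(\delta\theta)^\mu+C\varepsilon,$$
which contradicts (5.2) for small $\varepsilon$. ∎

## 6. The sum of two sources: proof of Theorem 4

Now put $\mathcal Q=\max\{s,m\}-q+1$. The hypothesis says that $\mathcal Q<4c$, so (4.1) and (4.2) hold for small $\sigma>0$. Define $k$, $b$, $\beta_r$ and $\ell$ as in Section 4, but with $j_r=\frac{r-1-k}{s-r+1}$.

Here $Y=X+F$ with $F=u^s/a+Mt^m/a$. Apply the computation (4.3) to the two summands, whose exponents are $(s,0)$ and $(0,m)$. The resulting numerators are $s-q+1+\sigma s$ and $m-q+1$. Both are at most $\mathcal Q+\sigma s$, so the final bound in (4.3) holds for $F$, with $C$ independent of $M$.

Step 2 of Section 4 then gives $X+u^s/a\le Y\le C\rho$. Step 3, with $m$ replaced by $0$, completes the proof. ∎
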